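# Equilibrium states for horseshoes with homoclinic tangencies of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $C^1$ horseshoes containing a homoclinic tangency whose order may be infinite. Every Dini potential has a unique equilibrium state, which for Hölder potentials is Gibbs and exponentially mixing. For tangencies of finite order we show that all the potentials $\varphi-t\log J^u$, with $\varphi$ Hölder and $t\in\mathbb R$, have an equilibrium state if and only if the saddle does not preserve area. In the area-preserving case we give a criterion for the geometric pressure to freeze.

## 1. Introduction and statement of results

This paper concerns the thermodynamic formalism of plane horseshoes whose limit set contains an orbit of homoclinic tangency. We ask which properties of the tangency, and of the saddle that produces it, decide whether equilibrium states exist and are unique.

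On a mixing hyperbolic basic set, each Hölder potential has one equilibrium state [Bo]. Leplaideur and Rios [LR1, Theorem B] extended this to a family of $C^2$ horseshoes, introduced in [Ri], which have a quadratic tangency and are affine away from the fold. They built invariant manifolds and a Hölder semi-conjugacy with the full 3-shift. They later used the same scheme for a model with a cubic heteroclinic tangency [LR3].

The unstable Jacobian $J^u$ is discontinuous for these maps, so it needs a separate treatment. For the quadratic family, the potentials $-t\log J^u$ were studied by inducing in [LR2]. Leplaideur [Le] obtained existence, uniqueness and analyticity of the pressure for all real $t$. Strongly dissipative Hénon maps at the first bifurcation are treated in [ST, Ta1].

There is now also a general theory. For $C^r$ surface diffeomorphisms with $r>1$, Buzzi, Crovisier and Sarig proved that a Hölder or geometric potential has at most one hyperbolic ergodic equilibrium state in each measured homoclinic class [BCS1]. They obtained existence and exponential mixing under a hypothesis of strong positive recurrence [BCS2]. Luo and Yang [LY] verified this hypothesis for $C^\infty$ maps and Hölder potentials whose oscillation is smaller than the entropy.

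We go past the results on the family of [Ri] in three ways.

- The map need only be $C^1$ and the tangency may be flat. The coding can then fail to be Hölder, and the Lyapunov exponents can accumulate at zero.
- We treat the sums $\varphi-t\log J^u$, with no bound on $\varphi$ or $t$, for every finite order of tangency.
- We identify the exact obstruction to existence for these sums. It is the relation $\lambda\sigma=1$ between the eigenvalues of the saddle.

Our class does not contain the maps of [LR3] or [ST], whose geometry is different.

### 1.1 Statement of the results

We consider plane diffeomorphisms $f$ with a horseshoe $\Lambda$ on $d$ symbols, containing a saddle $S$ with eigenvalues $0<\lambda<1<\sigma$. The hypotheses are given in Section 2. Conditions (H1)–(H3) allow any convex fold. Condition (H4) asks that the tangency have finite order $1/(1-\gamma)$, with $0<\gamma<1$. The maps of [LR1], where $\lambda$ and $1/\sigma$ are small, satisfy all four conditions with $\gamma=1/2$.

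Measures are invariant probabilities on $\Lambda$. Let $\chi(\mu)=\lim\frac1n\int\log\|Df^n\|\,d\mu$, which is the integral of $\log J^u$. For a continuous $\varphi$ and $t\in\mathbb R$, set

$$P_\mu=h_\mu(f)+\int\varphi\,d\mu-t\chi(\mu),\qquad P(\varphi,t)=\sup_\mu P_\mu .$$

A measure attaining the supremum is an *equilibrium state* for $(\varphi,t)$, or for $\varphi$ when $t=0$. A potential is *Dini* if its modulus of continuity $m$ satisfies $\int_0^1m(r)\,dr/r<\infty$. A measure is *exponentially mixing* if the correlations of Hölder observables decay exponentially.

**Theorem A.** *Assume (H1)–(H3). Every Dini potential $\varphi$ has a unique equilibrium state, and its support is $\Lambda$. If $\varphi$ is Hölder, this state is Gibbs with respect to cylinders and exponentially mixing, and $z\mapsto P(\varphi+z\varphi',0)$ is real-analytic for every Hölder $\varphi'$.*

Call $(\varphi,t)$ *regular* if it has a unique equilibrium state, this state has full support and is exponentially mixing, and $(z,t')\mapsto P(\varphi+z\varphi',t')$ is real-analytic near $(0,t)$ for every Hölder $\varphi'$.

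**Theorem B.** *Assume (H1)–(H4), and let $t\in\mathbb R$.*

1. *For every Hölder $\varphi$, the pair $(\varphi,t)$ has at most one equilibrium state.*
2. *If $\lambda\sigma\ne1$ or $t\le0$, then $(\varphi,t)$ is regular for every Hölder $\varphi$.*
3. *If $\lambda\sigma=1$ and $t>0$, then for each $\alpha\in(0,1]$ there is a non-empty open set of $\alpha$-Hölder potentials $\varphi$ such that $(\varphi,t)$ has no equilibrium state.*

The failure in item 3 can occur for $\varphi=0$. Put

$$a=-\log\lambda,\qquad b=\log\sigma,\qquad\chi_\infty=b-\gamma\min(a,b),$$

and let $R_0$ be the piece of the horseshoe containing $S$, as in Section 2.

**Theorem C.** *Assume (H1)–(H4) and $\lambda\sigma=1$. Let*

$$\Delta=\inf\left\{\frac{\chi(\mu)-\chi_\infty}{\mu(\Lambda\setminus R_0)}:\ \mu\text{ ergodic},\ \mu\ne\delta_S\right\}.$$

*If $\Delta\le0$, then $(0,t)$ is regular for all $t$. If $\Delta>0$, there is $t_c\in(0,\infty)$ with the following properties:*

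- *for $t<t_c$, the pair $(0,t)$ is regular and $P(0,t)>-t\chi_\infty$;*
- *for $t\ge t_c$, we have $P(0,t)=-t\chi_\infty$;*
- *for $t>t_c$, there is no equilibrium state.*

*The maps of [LR1] with $\lambda=1/\sigma$ and $\sigma$ large have $\Delta>0$.*

Thus the analyticity result of [Le] cannot hold when $\lambda\sigma=1$ and $\sigma$ is large. We rely here on the published abstract of [Le], which does not list the standing assumptions on the eigenvalues. Remarks 1 and 2 show that Theorem A fails for the modulus $1/|\log r|$, and that (H4) cannot be dropped from Theorem B.

### 1.2 Structure of the paper

Section 2 defines the maps. In Section 3 we code the orbits and estimate Birkhoff sums and the unstable Jacobian, working in logarithmic coordinates. In Section 4 we induce on short passages near the saddle and obtain a criterion for regularity. Section 5 proves Theorem A and the first two items of Theorem B. Section 6 treats the case $\lambda\sigma=1$.

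## 2. Horseshoes with internal tangencies of arbitrary order

We describe the branches of $f$ in the implicit form used by Palis and Yoccoz [PY]. The usual cone condition is replaced by the same condition in logarithmic coordinates.

### 2.1 The map $f$

Fix $d\ge2$, $0<\lambda<1<\sigma$ and $\kappa\in(1/\sigma,1)$. Set

$$J_0=[0,1/\sigma],\quad J_1=[\kappa,1],\quad J=J_0\cup J_1,\quad D=[0,1]\times J,\quad D^\#=D\cap\{xy>0\}.$$

Let $f$ be a $C^1$ diffeomorphism between open subsets of the plane. We suppose given continuous maps $(A_i,B_i):D\to D$, for $0\le i<d$, such that

$$f\big(x,B_i(x,y)\big)=\big(A_i(x,y),y\big)\quad\text{on }D. \tag{2.1}$$

Let $R_i=\{(x,B_i(x,y)):(x,y)\in D\}$, and let $\Lambda$ be the set of points whose whole orbit stays in $\bigcup_iR_i$. We assume the following.

**(H1)** $(A_0,B_0)(x,y)=(\lambda x,y/\sigma)$. Thus $S=(0,0)$ is a saddle.

**(H2)** For $i\ge1$ we have $A_i>0$ and $B_i\in J_1$. If $i\ne j$, then $B_i\ne B_j$ at every point of $D\setminus\{(0,0)\}$.

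**(H3)** For $i\ge1$, the maps $A_i,B_i$ are $C^1$ on $D^\#$. There is $\theta\in(0,1)$ such that their logarithmic derivatives

$$A^x=\frac{x\,\partial_xA_i}{A_i},\quad A^y=\frac{y\,\partial_yA_i}{A_i},\quad B^x=\frac{x\,\partial_xB_i}{B_i},\quad B^y=\frac{y\,\partial_yB_i}{B_i}$$

satisfy $|A^x|+|A^y|\le\theta$ and $|B^x|+|B^y|\le\theta$.

Differentiating (2.1) shows that $\partial_yB_i\ne0$ on $D^\#$. The same argument for $f^{-1}$ gives $\partial_xA_i\neq0$. The point $(A_i(0,0),0)$ is homoclinic to $S$, and it is a tangency when $\partial_yB_i$ is unbounded near $(0,0)$. The last condition is assumed only where stated.

**(H4)** There are $\gamma_i\in[0,1)$, for $1\le i<d$, with $\gamma:=\max\gamma_i>0$, such that the functions $A^x,A^y,B^x,B^y$ and $\log|\partial_yB_i|+\gamma_i\log(x+y)$ are bounded and uniformly Hölder in $(\log x,\log y)$ on each component of $D^\#$.

We fix $c_0>0$ such that $A_i,B_i\in[c_0,1]$ for all $i\ge1$.

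### 2.2 Examples

The maps of [LR1] have $d=3$. The strip $[0,1]\times(1/\sigma,\kappa)$, where $\kappa\ge1/3$, is sent out of the square, and $\Lambda$ is the maximal invariant set of the square. Over $J_1$, the branches 1 and 2 are affine, with derivative $\pm\operatorname{diag}(\lambda,\sigma)$. Their images lie to the right of the line $x=\lambda$, so they satisfy (H3).

Over $J_0$, these branches are the two halves of the fold

$$f(x,y)=G\big(\lambda x,\sigma(y-y_*)\big).$$

Here $G$ is a local diffeomorphism, independent of $\lambda$ and $\sigma$, with $G(0,0)=(q,0)$ and $q\in(2/3,1)$. It sends the vertical line of abscissa $\xi$ into the curve $y=\psi(x-q)-\xi$. In [LR1], $G$ is $C^2$ and $\psi(x)=cx^2$.

More generally, let $G$ be $C^1$, and let $\psi$ be any even convex $C^1$ function near $0$, with $\psi(0)=0$ and $\psi>0$ elsewhere. Let $g$ be its positive inverse. Define $U$ by $G(\xi,U(\xi,x))=(x,\psi(x-q)-\xi)$, so that $\partial_2U\ne0$. With $v=y+\lambda x$, the two branches over $J_0$ are

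$$A=q\pm g(v),\qquad B=y_*+\sigma^{-1}U(\lambda x,A). \tag{2.2}$$

They meet only for $v=0$. Since $g$ is concave,

$$x|\partial_xA|+y|\partial_yA|=vg'(v)\le g(v),\qquad x|\partial_xB|+y|\partial_yB|\le C\sigma^{-1}(\lambda+g(v)).$$

As $v\le\lambda+1/\sigma$, conditions (H1)–(H3) hold once $\lambda$ and $1/\sigma$ are small.

If $G$ is $C^2$ and $\psi(x)=c|x|^k$ with $k\ge2$, then (H4) holds with $\gamma=1-1/k$. Indeed, the five functions in (H4) are Lipschitz functions of $x$, $y/v$ and $g(v)$, which are bounded and Lipschitz in $(\log x,\log y)$.

The choice $\psi(x)=e^{-1/x^2}$, with $G(\xi,\eta)=(q+\eta,\psi(\eta)-\xi)$, will be called the *flat example*. It is $C^\infty$ and has $g(v)=|\log v|^{-1/2}$.

## 3. Geometric properties of the map $f$

In logarithmic coordinates the linear branch is an isometry and the others are contractions. The estimates of this section all come from this fact. The letter $T$ denotes every shift map, and $C$ denotes constants that may change from line to line.

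### 3.1 The semi-conjugacy

Let $\rho(x,\tilde x)=|\log x-\log\tilde x|$, with $\rho(0,0)=0$ and $\rho(0,x)=\infty$ for $x>0$. On pairs, $\rho$ is the maximum over the two coordinates. By (H3) and continuity,

$$\rho\big((A_i,B_i)(\zeta),(A_i,B_i)(\tilde\zeta)\big)\le\theta\,\rho(\zeta,\tilde\zeta) \tag{3.1}$$

for $i\ge1$ and $\zeta,\tilde\zeta$ in the same component of $D$. Let $\Sigma=\{0,\dots,d-1\}^{\mathbb Z}$.

**Proposition 3.1.** *For each $\omega\in\Sigma$ there is a unique point $\Theta(\omega)$ whose $k$-th iterate lies in $R_{\omega_k}$ for all $k$. The map $\Theta:\Sigma\to\Lambda$ is a continuous surjective semi-conjugacy. It induces an entropy-preserving bijection between invariant measures.*

*Proof.* The orbits with itinerary $\omega$ are the sequences $(x_k,y_k)\in D$ such that

$$x_{k+1}=A_{\omega_k}(x_k,y_{k+1}),\qquad y_k=B_{\omega_k}(x_k,y_{k+1}).$$

These equations define a continuous self-map of the compact convex set $\prod_k([0,1]\times J_{\min(\omega_k,1)})$. The Schauder–Tychonoff theorem gives a solution.

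Take two solutions, and let $\bar\rho$ be the supremum over $k$ of their $\rho$-distances. If $\omega_j=0$ for all $j<k$, then $x_k=\tilde x_k=0$. Otherwise $\rho(x_k,\tilde x_k)=\rho(x_{j+1},\tilde x_{j+1})$, where $j<k$ is the last index with $\omega_j\neq0$. This number is at most $|\log c_0|$, and by (3.1) it is at most $\theta\bar\rho$. The ordinates are treated in the same way, using the future. Hence $\bar\rho<\infty$ and $\bar\rho\le\theta\bar\rho$, so the solutions coincide.

The graph of $\Theta$ is closed, so $\Theta$ is continuous. It is onto by the definition of $\Lambda$. If two itineraries of one point differ at time $k$, then (H2) gives $x_k=y_{k+1}=0$, which forces all other symbols to be $0$. So $\Theta$ is injective outside a countable set of non-periodic points. This set and its image are null for all invariant measures. ∎

### 3.2 Blocks and Birkhoff sums

A *block* $(i,n)$ is a symbol $i\ge1$ followed by $n\ge0$ zeros. Let $\Omega$ be the space of bi-infinite sequences $e$ of blocks $e_j=(i_j,n_j)$, and set $\tau(e)=n_0+1$. Each $e$ defines an itinerary, with $i_0$ at time $0$, and hence an orbit.

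Let $Y_j$ be the ordinate of this orbit at the time of the symbol $i_j$, and let $X_j$ be its abscissa one step later. Both lie in $[c_0,1]$, and

$$(X_j,Y_j)=(A_{i_j},B_{i_j})(\zeta_j),\qquad\zeta_j=(\lambda^{n_{j-1}}X_{j-1},\ \sigma^{-n_j}Y_{j+1}). \tag{3.2}$$

The $n_j+1$ points of the orbit that follow the symbol $i_j$ are

$$(\lambda^kX_j,\ \sigma^{k-n_j}Y_{j+1}),\qquad0\le k\le n_j. \tag{3.3}$$

For two sequences $e,\tilde e$, write $\rho_j=\rho((X_j,Y_j),(\tilde X_j,\tilde Y_j))$.

**Lemma 3.2.** *If $e_j=\tilde e_j$ for $j_0\le j\le j_1$, then*

$$\rho_j\le C\theta^{\min(j-j_0,\ j_1+1-j)}\qquad(j_0\le j\le j_1+1).$$

*If $\omega,\tilde\omega\in\Sigma$ agree on an interval containing at least $r$ non-zero symbols on each side of time $0$, then $\|\Theta(\omega)-\Theta(\tilde\omega)\|\le C\theta^r$.*

*Proof.* We always have $\rho_j\le|\log c_0|$. By (3.1) and (3.2), $\rho_j\le\theta\max(\rho_{j-1},\rho_{j+1})$ for $j_0<j\le j_1$. Iterating gives the first claim.

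For the second, continuity lets us assume that both sequences have infinitely many non-zero symbols in both directions. The points at time $0$ are then of the form (3.3), and the first claim gives $\rho_j,\rho_{j+1}\le C\theta^{r-1}$. ∎

For a potential $\varphi$, let $\Phi(e)$ be the sum of $\varphi$ over the points (3.3) with $j=0$.

**Lemma 3.3.** *If $\varphi$ is Dini, the sum of $|\varphi-\varphi(S)|$ along any run of zeros is at most $C$. In particular $|\Phi-\tau\varphi(S)|\le C$. If $\varphi$ is $\alpha$-Hölder, the constant is $O(\|\varphi\|_\alpha)$, and*

$$|\Phi(e)-\Phi(\tilde e)|\le C\|\varphi\|_\alpha(\rho_0+\rho_1)^\alpha\quad\text{whenever }n_0=\tilde n_0.$$

*Proof.* The $k$-th point of a run of $n$ zeros is within $\lambda^k+\sigma^{k-n}$ of $S$. The sum is therefore at most $\sum_{k\geq0}(m(2\lambda^k)+m(2\sigma^{-k}))$, which is finite by the Dini condition. For the last inequality, corresponding points in (3.3) are at distance at most $\lambda^k\rho_0+\sigma^{k-n_0}\rho_1$, and we sum two geometric series. ∎

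Let $\mathcal M$ be the set of ergodic measures $\nu$ on $\Omega$ with $\int\tau\,d\nu<\infty$. Inducing on $\{\omega_0\ne0\}$ puts the ergodic measures $\mu\ne\delta_S$ in bijection with $\mathcal M$. By Kac's formula, $\mu(\Lambda\setminus R_0)=1/\int\tau\,d\nu$.

### 3.3 The unstable direction

Write a tangent vector at $(x,y)$ as $(\xi x,\eta y)$. The linear branch leaves $(\xi,\eta)$ unchanged. The step with symbol $i_j$ sends $(\xi,\eta)$ to the pair $(\xi',\eta')$ defined by

$$\xi'=A^x\xi+A^y\eta',\qquad\eta=B^x\xi+B^y\eta',$$

with coefficients evaluated at $\zeta_j$. In terms of the slope $u=\xi/\eta$,

$$\frac{\eta'}{\eta}=\frac{1-B^xu}{B^y},\qquad u'=\mathcal H_j(u):=A^y+\frac{A^xB^yu}{1-B^xu}.$$

Condition (H3) gives $|B^y|\le\theta(1-|B^x|)$. Thus $|u|\le1$ implies $|\eta'/\eta|\ge1/\theta$ and $|u'|\le\theta$. A Möbius map sending $[-1,1]$ into $[-\theta,\theta]$ contracts the hyperbolic metric of $(-1,1)$ by the factor $\theta$. So there is a unique sequence $u_j\in[-\theta,\theta]$ with $u_{j+1}=\mathcal H_j(u_j)$. Define

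$$\ell(e)=\log|1-B^x(\zeta_0)u_0|-\log|B^y(\zeta_0)|\ \ge\ \log(1/\theta). \tag{3.4}$$

**Lemma 3.4.** *If $\mu$ corresponds to $\nu\in\mathcal M$, then $\chi(\mu)=\int\ell\,d\nu\big/\int\tau\,d\nu$.*

*Proof.* At the time of the symbol $i_j$, the vector with $(\xi,\eta)=(u_j,1)$ has Euclidean norm in $[c_0,2]$. The Birkhoff sums of $\ell$ therefore give the logarithmic growth of this vector up to a bounded error. Hence $\ell\le C\tau$, and the quotient in the statement is a positive Lyapunov exponent of $\mu$. Exchanging the roles of $(x,A)$ and $(y,B)$ gives a direction expanded by $f^{-1}$, so the other exponent is negative. ∎

**Lemma 3.5.** *Assume (H4). Then*

$$\ell(e)=bn_0-\gamma_{i_0}\min(an_{-1},bn_0)+O(1). \tag{3.5}$$

*Moreover, there is $\beta<1$ such that $|\ell(e)-\ell(\tilde e)|\le C\beta^r$ whenever $r\ge0$ and $e_j=\tilde e_j$ for $-r-1\le j\le r$.*

*Proof.* By (H4), the function $-\log|B^y|$ is the sum of $-\log y+\gamma_i\log(x+y)$ and a bounded function, and it is locally Hölder in $(\log x,\log y)$ with uniform constants. At $\zeta_0$ we have $x\asymp e^{-an_{-1}}$ and $y\asymp e^{-bn_0}$. This gives (3.5).

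Under the second assumption, Lemma 3.2 gives $\rho(\zeta_j,\tilde\zeta_j)\le C\theta^{r+j}$ for $-r\le j\le0$. Let $\alpha_0\le1$ be the Hölder exponent in (H4). The hyperbolic distance $d_j$ between $u_j$ and $\tilde u_j$ is bounded and satisfies

$$d_{j+1}\le\theta d_j+C\theta^{\alpha_0(r+j)}.$$

Thus $d_0\le C(r+1)\theta^{\alpha_0r}$, and we conclude by (3.4). ∎

## 4. The induced system

In this section $\varphi$ is Hölder, and either (H4) holds or $t=0$. Without (H4), $t$ is kept equal to $0$, the terms involving $\ell$ are omitted, and analyticity refers to $z$ alone.

Put $\Psi=\Phi-t\ell$. By Lemma 3.4 and the formulas of Kac and Abramov, for every real $s$,

$$P_\mu-s=\frac{\mathcal E_s(\nu)}{\int\tau\,d\nu},\qquad\mathcal E_s(\nu):=h(\nu)+\int(\Psi-s\tau)\,d\nu. \tag{4.1}$$

This identity holds for any continuous $\varphi$ and any $t$, with or without (H4). We also use the elementary inequality

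$$H(Z)+\mathbb E\,F(Z)\le\log\sum_\zeta e^{F(\zeta)} \tag{4.2}$$

for a discrete random variable $Z$ with $F(Z)$ integrable.

### 4.1 The pressure at infinity

Set $P=P(\varphi,t)$ and

$$P_\infty=\varphi(S)+\max(-tb,\,-t\chi_\infty).$$

This number bounds the pressure carried by very long blocks. The inequality $P>P_\infty$ will play the role that strong positive recurrence plays in [BCS2].

**Lemma 4.1.**

1. *We have $P>\varphi(S)-tb=P_{\delta_S}$. For $t=0$ this holds for every Dini potential.*
2. *Under (H4) we have $P\ge\varphi(S)-t\chi_\infty$, and the inequality is strict if $a\ne b$.*

*Proof.* (1) Let $\nu$ describe sequences in which blocks $(1,0)$ alternate with blocks $(1,n)$, the values $n$ being independent and uniform in $\{1,\dots,N\}$. Then $h(\nu)=\frac12\log N$ and $\min(an_{-1},bn_0)=0$. Take $s=\varphi(S)-tb$. Lemma 3.3 and (3.5) give $\mathcal E_s(\nu)\ge\frac12\log N-C$, which is positive for large $N$.

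(2) Choose $i$ with $\gamma_i=\gamma$, and let $\varrho=\max(a,b)/\min(a,b)$. Take independent blocks $(i,n)$, with $n$ uniform among the integers of $[N,\varrho N]$. The minimum in (3.5) is then always $bn_0$ if $a\ge b$, and always $an_{-1}$ if $a\le b$. In both cases $\int\ell\,d\nu=\chi_\infty\int\tau\,d\nu+O(1)$. For $s=\varphi(S)-t\chi_\infty$ we obtain

$$\mathcal E_s(\nu)=\log\#\big([N,\varrho N]\cap\mathbb Z\big)+O(1).$$

This is bounded below, while $\int\tau\,d\nu\to\infty$ with $N$. If $a\ne b$, it tends to $+\infty$. Both claims follow from (4.1). ∎

Lemma 3.3 and (3.5) also give an upper bound:

$$\Psi\le P_\infty\tau+C_1+c_1(n_{-1}-n_0). \tag{4.3}$$

Here $c_1=t\gamma a$ if $t>0$ and $a<b$, and $c_1=0$ otherwise. For $t>0$ we have bounded the minimum in (3.5) by $an_{-1}$ when $a<b$, and by $bn_0$ when $a\geq b$. For $t\le0$ we have used that it is non-negative.

### 4.2 Inducing on short blocks

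The function $\Psi$ depends on the previous block in an unbounded way. We remove this difficulty by inducing a second time.

Fix $L\ge0$ and call a block *short* if $n\le L$. Let $W$ be the set of words $e_0\cdots e_{k-1}$ in which the last block, and only that one, is short. The first return map to $\{n_{-1}\le L\}$ is the full shift on $W^{\mathbb Z}$. We write $\Psi_L,\Phi_L,\ell_L,\tau_L$ for the sums of $\Psi,\Phi,\ell,\tau$ up to the return, and set $F_s=\Psi_L-s\tau_L$. Formula (4.1) remains valid for the induced measures, with $\Psi_L$ and $\tau_L$ in place of $\Psi$ and $\tau$.

A function $F$ on $W^{\mathbb Z}$ is *locally Hölder* if, for some $\beta<1$ and all $r\ge0$, it varies by at most $C\beta^r$ when the words $w_{-r},\dots,w_r$ are fixed.

**Lemma 4.2.** *The functions $\Phi_L$ and $\ell_L$ are locally Hölder, and bounded in modulus by $C\tau_L$.*

*Proof.* The bound follows from Lemma 3.3 and (3.5). Suppose that $w_{-r},\dots,w_r$ are fixed and that $w_0$ has $k$ blocks. Then the blocks with indices in $[-r,k-1+r]$ are fixed. By Lemmas 3.2, 3.3 and 3.5, the $j$-th term of either sum varies by at most $C\beta^{\,r-1+\min(j,k-1-j)}$, for some $\beta<1$, except possibly when $r=j=0$. In that case the variation is bounded by Lemma 3.3 and (3.5), because $n_{-1}\le L$. Summing over $j$ gives the result. ∎

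We recall the theory of locally Hölder functions on a countable full shift; see [MU, Chapter 2] and [Sa], and [PSZ] for the two-sided setting. By Sinai's lemma, $F$ differs by a bounded coboundary from a locally Hölder function $F^+$ of the future, which depends linearly on $F$. Let $p(F)$ be the supremum of $h(\nu)+\int F\,d\nu$ over ergodic measures carried by finite subalphabets.

- **(F1)** $p(F)<\infty$ if and only if $\sum_w\exp(\sup_{[w]}F)<\infty$.
- **(F2)** In that case there is a unique invariant measure $\nu_F$ with $\nu_F[w_0\cdots w_{r-1}]\asymp\exp\big(\sum_{j<r}F\circ T^j-rp(F)\big)$ on each cylinder. It is ergodic, and its one-sided marginal has a locally Hölder log-Jacobian. If $F\in L^1(\nu)$, then $h(\nu)+\int F\,d\nu\le p(F)$, with equality exactly when $\nu=\nu_F$.
- **(F3)** In that case $e^{p(F)}$ is the leading eigenvalue of the transfer operator of $F^+$ on bounded Hölder functions. It is simple and isolated.

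By (4.1) and the definition of $p$, we have $p(F_P)\le0$ for every $L$.

**Proposition 4.3.** *There is at most one equilibrium state for $(\varphi,t)$.*

*Proof.* Almost every ergodic component of an equilibrium state is an equilibrium state, and $\delta_S$ is not one, by Lemma 4.1. Given two ergodic equilibrium states, choose $L$ so that both give positive frequency to short blocks. Their induced measures on $W^{\mathbb Z}$ satisfy $h+\int F_P=0\ge p(F_P)$. By (F2) they coincide. ∎

**Proposition 4.4.** *If $P>P_\infty$, then $(\varphi,t)$ is regular.*

*Proof.* **Step 1: existence.** Fix $s_0\in(P_\infty,P)$, and choose $L$ so large that

$$\Gamma:=(d-1)e^{C_1}\sum_{n>L}e^{-(s_0-P_\infty)(n+1)}<1.$$

Along a word of $W$, the last term of (4.3) telescopes to at most $c_1L$. Hence

$$\sum_{w\in W}\exp\Big(\sup_{[w]}F_{s_0}\Big)\le C_L\sum_{k\ge1}\Gamma^{k-1}<\infty. \tag{4.4}$$

The function $s\mapsto p(F_s)$ is thus finite and convex on $[s_0,\infty)$, and so it is continuous at $P$.

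If $\nu\in\mathcal M$ has no short blocks, then (4.2), (4.3) and $h(\nu)\le H(e_0)$ give $\mathcal E_{s_0}(\nu)\le\log\Gamma<0$. Also $P_{\delta_S}<s_0$. Therefore every ergodic $\mu$ with $P_\mu>s_0$ induces a measure on $W^{\mathbb Z}$. By (4.1) and (F2), $p(F_s)>0$ for $s_0<s<P$. It follows that $p(F_P)=0$.

Let $\hat\nu=\nu_{F_P}$ and $\delta=P-s_0$. The Gibbs property and (4.4) give

$$\int\exp\Big(\delta\sum_{j=0}^r\tau_L\circ T^j\Big)\,d\hat\nu\le C^{r+1}\qquad(r\ge0). \tag{4.5}$$

In particular $\tau_L$ and $F_P$ are integrable. So $\hat\nu$ comes from an ergodic $\mu$ with $P_\mu=P$, which is unique by Proposition 4.3. Every finite word of $\Sigma$ occurs in some concatenation of words of $W$, so $\mu$ has full support.

**Step 2: analyticity.** The numbers $P$ and $P_\infty$ are continuous in the parameters $(z,t')$, and $C_1$ is locally uniform. The same $s_0$ and $L$ therefore work near $(0,t)$. So $P(\varphi+z\varphi',t')$ is the zero in $s$ of

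$$p\big(F_s+z\Phi'_L-(t'-t)\ell_L\big).$$

By Lemma 4.2 and (4.4), the series defining the transfer operator converges normally for complex $(z,t',s)$ near $(0,t,P)$, and its terms are holomorphic. By (F3) and analytic perturbation theory, the function above is analytic. Its derivative in $s$ is at most $-1$, because $\tau_L\ge1$. The implicit function theorem applies.

**Step 3: mixing.** Regard $\mu$ as a measure on $\Sigma$, and consider the tower of height $\tau_L$ over the one-sided marginal of $\hat\nu$. Its return map has full branches and a locally Hölder log-Jacobian. The height has an exponential tail by (4.5), and takes the value $1$.

Young's theorem [Yo, Theorem 3] says that such a tower has exponential decay of correlations for a Hölder observable against a bounded one. Here Hölder refers to the separation time, counted in returns. A function of $\omega_0,\dots,\omega_{2k}$ has Hölder norm on the tower at most $C^{k+1}$ times its supremum. By invariance, for functions $V,V'$ of $\omega_{-k},\dots,\omega_k$,

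$$|\operatorname{Cov}_\mu(V,V'\circ T^n)|\le C^{k+1}e^{-cn}\|V\|_\infty\|V'\|_\infty . \tag{4.6}$$

Each word of $W$ begins with a non-zero symbol. By (4.5), the probability of seeing fewer than $r$ non-zero symbols in $[1,k]$ is at most

$$\int\tau_L\,\mathbf 1\{\tau_L+\dots+\tau_L\circ T^r>k\}\,d\hat\nu\le C^{r+1}e^{-\delta k/2}.$$

By invariance, the same bound holds for $[-k,-1]$. Take $r=\lfloor\varepsilon k\rfloor$ with $\varepsilon$ small. Lemma 3.2 then shows that, for a Hölder function $V$ on $\Lambda$, the function $V\circ\Theta$ is within $Ce^{-c'k}\|V\|_\alpha$ in $L^1(\mu)$ of a function of $\omega_{-k},\dots,\omega_k$ bounded by $\|V\|_\infty$. Applying (4.6) with $k=\lfloor\varepsilon'n\rfloor$ and $\varepsilon'$ small gives exponential mixing. ∎

## 5. Equilibrium states

Dini potentials are not covered by Section 4. For them we use the following case of a theorem of Climenhaga and Thompson [CT, Theorem C].

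Let $\phi$ be continuous on a full shift, with pressure $P$. Suppose that there are collections of *good* and *bad* words with these properties:

- every word is a concatenation bad–good–bad, where the factors may be empty;
- the Birkhoff sums of $\phi$ have uniformly bounded variation on the cylinders of good words;
- the sum of $\exp\big(\sup_{[w]}\sum_{k<N}\phi\circ T^k\big)$ over the bad words $w$ of length $N$ has exponential growth rate less than $P$.

Then $\phi$ has a unique equilibrium state, and this state satisfies the Gibbs estimates on the cylinders of good words.

### 5.1 Proof of Theorem A

Let $\varphi$ be Dini and $\phi=\varphi\circ\Theta$. By Proposition 3.1 we may work on $\Sigma$. Fix $\varepsilon>0$. Call a word bad if its proportion of non-zero symbols is less than $\varepsilon$. Call it good if none of its non-empty prefixes or suffixes is bad.

A concatenation of bad words is bad. So if we remove from a word its longest bad prefix, and then the longest bad suffix of what remains, we are left with a good word.

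On the cylinder of a good word of length $N$, Lemma 3.2 shows that the $k$-th points of two orbits are within $C\theta^{\varepsilon\min(k,N-1-k)}$. The Dini condition then bounds the variation of the Birkhoff sum.

There are at most $e^{\varepsilon'N}$ bad words of length $N$, where $\varepsilon'\to0$ as $\varepsilon\to0$. By Lemma 3.3, their Birkhoff sums are at most $N\varphi(S)+C(\varepsilon N+1)$. Since $P>\varphi(S)$ by Lemma 4.1, the third condition holds for small $\varepsilon$.

This proves existence and uniqueness. Any word becomes good when enough symbols $1$ are added at both ends, so the support is full.

Now let $\varphi$ be Hölder, and consider two sequences with a common word. By Lemmas 3.2 and 3.3, the complete blocks of this word contribute a convergent geometric series to the difference of the Birkhoff sums. Apart from one point, the rest consists of two runs of zeros, whose contribution is bounded by Lemma 3.3. We may therefore declare all words good, and we obtain the Gibbs property on all cylinders.

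Finally, for $t=0$ we have $P_\infty=\varphi(S)<P$. Proposition 4.4 gives exponential mixing and analyticity. ∎

### 5.2 Proof of items 1 and 2 of Theorem B

Item 1 is Proposition 4.3. If $t\le0$, then $P_\infty=\varphi(S)-tb$. If $t>0$, then $P_\infty=\varphi(S)-t\chi_\infty$. Under the assumptions of item 2, Lemma 4.1 gives $P>P_\infty$ in both cases, and Proposition 4.4 applies. ∎

**Remark 1.** Following Hofbauer [Ho], take $\varphi=-K/\log\big(4/(x+y)\big)$ with $\varphi(S)=0$. Its modulus of continuity is $O(1/|\log r|)$. By (3.3), $\Phi\le-cK\log(n_0+2)$ for some $c>0$ independent of $K$. For large $K$, (4.2) gives $\mathcal E_0(\nu)<0$ for all $\nu\in\mathcal M$, so the equilibrium state is $\delta_S$. Thus Theorem A holds for the modulus $|\log r|^{-\vartheta}$ exactly when $\vartheta>1$.

**Remark 2.** In the flat example, (2.2) shows that the itineraries $\cdots0\,0\,1\,0^n\,1\,1\cdots$ and $\cdots0\,0\,1\,0\,0\cdots$ give points at distance at least $cn^{-1/2}$ just after the fold. So $\Theta$ is not Hölder, and the method of [LR1] is not available.

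Suppose also that $\lambda\sigma\le1$. Since $|B^y|\asymp yg'(v)\le\frac12|\log y|^{-3/2}$ on the fold, we have $\ell\ge\frac32\log(n_0+1)-C$. When $n_{-1}=n_0$ we have $v\asymp y$, and the reverse inequality holds up to a constant. The exponents of the periodic orbits $(1\,0^n)^\infty$ therefore tend to $0$.

Take $t>2/3$ and $\varphi=-K(x+y)$. These orbits show that $P(\varphi,t)\ge0$. On the other hand $\Phi\le-Kc_0$, so for large $K$ the inequality (4.2) gives $\mathcal E_0(\nu)<0$ for all $\nu\in\mathcal M$. As $P_{\delta_S}<0$, there is no equilibrium state. For a related phenomenon in dimension one, see [Ta2].

## 6. The area-preserving saddle

We now assume (H4) and $a=b$. In the proof of Lemma 4.1(2), a long block could be followed at bounded cost by a number of blocks proportional to its length. When $a=b$, the cost grows linearly with the change of length. The lengths $n_j$ then resemble the heights of an interface above a wall, as in the wetting models surveyed in [Fi].

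Put $I(\nu)=\int(\ell-\chi_\infty\tau)\,d\nu$. By Lemma 3.4 and Kac's formula, $\Delta=\inf_{\mathcal M}I$.

**Lemma 6.1.** *For each $t>0$ there is $C(t)>0$ such that $h(\nu)\le tI(\nu)+C(t)$ for all $\nu\in\mathcal M$.*

*Proof.* By (3.5), $\ell-\chi_\infty\tau\ge\gamma b(n_0-n_{-1})^+-C$. Since $n_0-n_{-1}$ has mean zero,

$$I(\nu)\ge\frac{\gamma b}2\int|n_0-n_{-1}|\,d\nu-C.$$

The entropy $H(e_0)$ is finite because $\tau$ is integrable, and $h(\nu)\le H(e_0\mid e_{-1})\le H(i_0,n_0-n_{-1})$. By (4.2), the last quantity is at most

$$\frac{t\gamma b}{2}\int|n_0-n_{-1}|\,d\nu+\log\Big(d\sum_{j\in\mathbb Z}e^{-t\gamma b|j|/2}\Big).$$

The lemma follows. ∎

### 6.1 Proof of item 3 of Theorem B

Let $t>0$ and $\varphi=-K(x+y)+\varphi_1$, with $\|\varphi_1\|_\alpha<1$. The last point in (3.3) has ordinate at least $c_0$. Lemma 3.3, applied to $\varphi_1$, gives $\Phi-\tau\varphi(S)\le C-Kc_0$ with $C$ independent of $K$. By Lemma 6.1, if $K$ is large then

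$$\mathcal E_{P_\infty}(\nu)\le C(t)+C-Kc_0<0\qquad\text{for all }\nu\in\mathcal M.$$

Also $P_{\delta_S}<P_\infty$. So every ergodic measure satisfies $P_\mu<P_\infty$, while $P\ge P_\infty$ by Lemma 4.1. No equilibrium state exists. ∎

### 6.2 Proof of Theorem C

Here $\varphi=0$. The range $t\le0$ is covered by Theorem B. For $t>0$ we have $\mathcal E_{P_\infty}(\nu)=h(\nu)-tI(\nu)$.

**The case $\Delta\le0$.** Given $\varepsilon\in(0,1)$, choose $\nu\in\mathcal M$ with $I(\nu)<\varepsilon$. Let $\xi_j\in\{0,1\}$ be independent of each other and of $e$, and equal to $1$ with probability $\varepsilon$. Let $\nu'$ be the law of the sequence $e'_j=(i_j,n_j+\xi_j)$. It is a factor of the product of an ergodic system and a Bernoulli shift, so $\nu'\in\mathcal M$.

The pair $(e,e')$ determines $(e,\xi)$. Hence $h(\nu)+h(\nu')\ge h(\nu)+H(\xi_0)$, and $h(\nu')\ge\varepsilon\log(1/\varepsilon)$. Moreover,

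$$|\ell(e')-\ell(e)|\le C\sum_j\beta^{|j|}\xi_j .$$

This follows from (3.5) if $\xi_{-1}$ or $\xi_0$ equals $1$, and from the second part of Lemma 3.5 otherwise. So $I(\nu')\le C\varepsilon$, with $C$ independent of $\varepsilon$.

For each $t>0$, a small $\varepsilon$ gives $h(\nu')-tI(\nu')>0$. Thus $P>P_\infty$, and Proposition 4.4 applies.

**The case $\Delta>0$.** Every ergodic measure, including $\delta_S$, has $\chi(\mu)>\chi_\infty$. The function

$$\pi(t)=P(0,t)+t\chi_\infty=\sup_\mu\big(h_\mu(f)-t(\chi(\mu)-\chi_\infty)\big)$$

is therefore non-increasing. It is continuous, satisfies $\pi(0)=\log d$, and is non-negative by Lemma 4.1. By Lemma 6.1,

$$h(\nu)\le\big(1+C(1)/\Delta\big)I(\nu)\qquad\text{for all }\nu\in\mathcal M,$$

so $\pi(t)=0$ for large $t$. Let $t_c$ be the first zero of $\pi$.

For $0<t<t_c$ we have $P>P_\infty$, and Proposition 4.4 applies. For $t>t_c$ and $\mu$ ergodic,

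$$h_\mu(f)-t(\chi(\mu)-\chi_\infty)<h_\mu(f)-t_c(\chi(\mu)-\chi_\infty)\le0=\pi(t).$$

So there is no equilibrium state.

**The maps of [LR1].** Here $\chi_\infty=b/2$. The constants below depend only on the fold $G$, and not on $\sigma=1/\lambda$.

If $n_0=0$, the point $\zeta_0$ belongs to an affine branch, where $B^x=0$ and $|B^y|\le3/\sigma$. If $n_0\ge1$, we use (2.2) with $g(v)=\sqrt{v/c}$ and $y\le\sigma^{-n_0}$. For large $\sigma$ it gives $|B^x|\le1/2$ and

$$|B^y|\le C\sigma^{-1}y\,v^{-1/2}\le C\sigma^{-1-n_0/2}.$$

In both cases (3.4) yields $\ell-\frac b2\tau\ge\frac b2-C$. Hence $\Delta\ge\frac12\log\sigma-C$, which is positive for large $\sigma$. ∎
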